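\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\ls}[1]{\langle #1\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\title{\Large Existence and self-similar solutions for the fully parabolic\\
Keller-Segel system in the plane: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We revisit the results of Corrias, Escobedo and Matos on the doubly parabolic
Keller-Segel system in the plane. Their existence theorem, with all its decay
rates, is obtained from a single contraction. Their uniqueness theorem for
self-similar solutions is derived from an isoperimetric inequality, with no
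estimate on the shooting parameter. Both theorems come out stronger. In
particular, uniqueness holds for every $\e>0$ up to the mass
$16(\sqrt2-1)\pi\approx6.63\,\pi$. Convergence to a self-similar solution is
proved for the global solutions constructed here and for non-negative solutions
of small mass, but not in the whole range stated by those authors.
\end{abstract}

\section{Introduction}
We consider in $\R^2$ the Keller-Segel system
\begin{equation}\label{KS}
u_t=\Delta u-\nabla\cdot(u\nabla v),\qquad \e\,v_t=\Delta v+u-\alpha v,
\end{equation}
with $\e>0$ and $\alpha\ge0$. The data are $u_0\in L^1(\R^2)$ and
$v_0\in\dot H^1(\R^2)$, and $M:=\int u_0$ is the mass. We write $\|\cdot\|_p$ for
the norm of $L^p(\R^2)$. The norms $\|u_0\|_1$ and $\|\nabla v_0\|_2$ are
preserved by the scaling
\begin{equation}\label{scaling}
u_\lambda(x,t)=\lambda^2u(\lambda x,\lambda^2t),\qquad
v_\lambda(x,t)=v(\lambda x,\lambda^2t),
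\end{equation}
which is a symmetry of \eqref{KS} when $\alpha=0$. With
$G(x,t)=(4\pi t)^{-1}e^{-|x|^2/4t}$, an \emph{integral solution} is a pair
$(u,v)$ such that
\begin{align}
u(t)&=G(t)*u_0-\sum_i\int_0^t\partial_iG(t-s)*(u\,\partial_iv)(s)\,ds,\label{Du}\\
v(t)&=e^{-\alpha t/\e}G(t/\e)*v_0
+\frac1\e\int_0^te^{-\alpha(t-s)/\e}G\big((t-s)/\e\big)*u(s)\,ds.\label{Dv}
\end{align}

The paper \cite{CEM} has three principal results. We prove the first two in full
and the third in part.

The first one, \cite[Theorem 2.1]{CEM}, gives local and global integral
solutions with the decay rates of the heat equation, and allows any mass when
$\e$ is large. It is proved there by a local fixed point argument, a bootstrap
and a continuation argument. In Theorem \ref{th:ex} we choose the norms so that
one contraction does all three jobs.

The second one, \cite[Theorem 3.1]{CEM}, says that a positive self-similar
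solution is determined by its mass $M$, provided that $M$ is smaller than
\begin{equation}\label{Mtilde}
\widetilde M(\e):=\begin{cases}
8\pi&\text{if }\e\le\frac12,\\
4\pi\,e^{1-\frac1{2\e}}&\text{if }\frac12<\e<1,\\
4\pi\max\{1,\e^{-1}e^{1-\frac1{2\e}}\}&\text{if }\e\ge1.
\end{cases}
\end{equation}
The only proof we know combines an integral comparison of two solutions with
several a priori estimates from \cite{BCD} on a shooting problem. Our main
contribution is a proof that uses neither (Theorem \ref{th:un}). We show that a
profile satisfying an isoperimetric inequality is the only one of its mass, and
we check this inequality at a minimum point. The only outside result needed is
the radial symmetry of the profiles \cite{NSY}, which \cite{CEM} uses too. The
range of masses is the same for $\e\le\frac12$ and larger for every
$\e>\frac12$.

The third one concerns large times. For $\alpha>0$ we recover the convergence to
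the heat kernel (Theorem \ref{th:alpha}). For $\alpha=0$,
\cite[Theorem 4.3]{CEM} states that every non-negative global solution with
optimal decay and $M<\widetilde M(\e)$ is asymptotically self-similar.
\emph{We do not prove that statement in its whole range.} Theorem \ref{th:lt}
covers the global solutions of Theorem \ref{th:ex}, and all non-negative
solutions with optimal decay whose mass is below an absolute constant. Remark
\ref{rk:gap} explains why we cannot obtain the remaining cases from the argument
of \cite{CEM}.

Section \ref{s:ex} deals with existence and Section \ref{s:ss} with self-similar
solutions; they can be read independently. The long time behavior is the subject
of Sections \ref{s:0} and \ref{s:pos}.

\section{Integral solutions and their decay}\label{s:ex}

\begin{theorem}[Local and global existence]\label{th:ex}
Let $\e>0$, $\alpha\ge0$, $u_0\in L^1(\R^2)$ and $v_0\in\dot H^1(\R^2)$. There is
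an integral solution on some interval $(0,T)$. It conserves the mass, and for
$0<t<T$, $p\in[1,\infty]$ and $r\in[2,\infty]$,
\begin{equation}\label{decay}
t^{1-\frac1p}\|u(t)\|_p\le2\|u_0\|_1,\qquad
t^{\frac12-\frac1r}\|\nabla v(t)\|_r\le C(\e)\big(\|u_0\|_1+\|\nabla v_0\|_2\big).
\end{equation}
Moreover, there is an absolute constant $c>0$ with the following properties. If
$\|\nabla v_0\|_2\le c\,\e^{-1/4}$, then $T$ can be chosen independently of
$v_0$. If in addition $\|u_0\|_1\le c\,(1+\e)^{1/2}$, then one can take
$T=\infty$.
\end{theorem}

For a function $u$ and a vector field $b$ on $\R^2\times(0,T)$, set
\[
\|u\|_{(p)}:=\sup_{0<t<T}t^{1-\frac1p}\|u(t)\|_p,\qquad
\|b\|_{[r]}:=\sup_{0<t<T}t^{\frac12-\frac1r}\|b(t)\|_r .
\]
Let $X$ be the Banach space with norm
$\|u\|_X:=\max\{\|u\|_{(6/5)},\|u\|_{(\infty)}\}$. By H\"older's inequality,
$\|u\|_{(p)}\le\|u\|_X$ for $p\ge\frac65$. When $T=\infty$, we denote by
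$\ls{u}_{(p)}$, $\ls{b}_{[r]}$ and $\ls{u}_X$ the seminorms obtained by replacing
$\sup_t$ with $\limsup_{t\to\infty}$. Equations \eqref{Du}-\eqref{Dv} give
\begin{equation}\label{fix}
u=g+B(u,\nabla v),\qquad \nabla v=b_0+Lu,
\end{equation}
where $g(t):=G(t)*u_0$, $b_0(t):=e^{-\alpha t/\e}G(t/\e)*\nabla v_0$ and
\begin{align*}
B(u,b)(t)&:=-\sum_i\int_0^t\partial_iG(t-s)*(u\,b_i)(s)\,ds,\\
Lu(t)&:=\frac1\e\int_0^te^{-\alpha(t-s)/\e}\,\nabla G\big((t-s)/\e\big)*u(s)\,ds.
\end{align*}
We put $\kappa:=(1+\e)^{-1/2}$. The letter $C$ denotes absolute constants.

\begin{lemma}\label{lem:est}
There is an absolute constant $K\ge1$ such that, for $p\in[1,\infty]$ and
$r\in[2,\infty]$,
\[
\|B(u,b)\|_{(p)}\le K\|u\|_X\|b\|_{[4]},\qquad
\|Lu\|_{[4]}\le K\kappa\|u\|_X,\qquad
\|Lu\|_{[r]}\le C(\e)\|u\|_X .
\]
If $T=\infty$ and $\|u\|_X$, $\|b\|_{[4]}$ are finite, the same inequalities hold
for the seminorms $\ls{\cdot}$.
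\end{lemma}

\begin{proof}
We use $\|\nabla G(\sigma)*f\|_r\le C\sigma^{-\frac12-\frac1p+\frac1r}\|f\|_p$
for $p\le r$, and substitute $s=\theta t$. By interpolation, it suffices to
treat the endpoint exponents in the first and third inequalities.

From $\|ub\|_1\le\|u\|_{4/3}\|b\|_4$ and $\|ub\|_4\le\|u\|_\infty\|b\|_4$, we see
that $\|B(u,b)(t)\|_1$ and $t\|B(u,b)(t)\|_\infty$ are at most
$C\|u\|_X\|b\|_{[4]}$ times, respectively, the finite integrals
\[
\int_0^1(1-\theta)^{-\frac12}\theta^{-\frac12}\,d\theta,\qquad
\int_0^1\min\big\{(1-\theta)^{-\frac32}\theta^{-\frac12},\,
(1-\theta)^{-\frac34}\theta^{-\frac54}\big\}\,d\theta .
\]
Next, with $a_p(s):=s^{1-\frac1p}\|u(s)\|_p$,
\begin{equation}\label{L}
t^{\frac12-\frac1r}\|Lu(t)\|_r\le\frac C\e\int_0^1e^{-\alpha t(1-\theta)/\e}
\Big(\frac{1-\theta}\e\Big)^{-\frac12-\frac1p+\frac1r}
\theta^{\frac1p-1}a_p(\theta t)\,d\theta,
\end{equation}
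where $p\le r$ may depend on $\theta$. The choices $(r,p)=(2,2)$ and
$(\infty,4)$ give the third inequality. For $r=4$, the substitution
$\theta=(1+\e\omega)^{-1}$ gives
\begin{equation}\label{L4}
t^{\frac14}\|Lu(t)\|_4\le C\int_0^\infty(1+\e\omega)^{-\frac34}
\min_{p\in\{6/5,\,4\}}\big\{\omega^{-\frac14-\frac1p}a_p(\theta t)\big\}\,d\omega .
\end{equation}
The right side is at most $C\|u\|_X$, because
$\min\{\omega^{-1/2},\omega^{-13/12}\}$ is integrable. It is also at most
$C\e^{-1/2}\|u\|_X$, by the choice $p=4$. This proves the second inequality.

In each of these bounds, the weighted norms of $u$ and $b$ at time $\theta t$
are integrated against a fixed integrable function of $\theta$. The last
assertion therefore follows from Fatou's lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:ex}]
Let $R:=\|g\|_X$ and suppose that
\begin{equation}\label{small}
K\|b_0\|_{[4]}\le\tfrac14,\qquad 4K^2\kappa R\le\tfrac14 .
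\end{equation}
On the ball $\|u\|_X\le2R$, the map $u\mapsto g+B(u,b_0+Lu)$ has Lipschitz
constant at most $K\|b_0\|_{[4]}+4K^2\kappa R\le\frac12$, and it sends $0$ to
$g$. So it maps the ball into itself and has a unique fixed point $u$ there.
Define $v$ by \eqref{Dv}. Young's inequality gives
\begin{equation}\label{lin}
\|g\|_{(p)}\le\|u_0\|_1,\qquad
\|b_0\|_{[r]}\le\e^{\frac12-\frac1r}\|\nabla v_0\|_2 .
\end{equation}
Since $K\|\nabla v\|_{[4]}\le\frac12$, the estimates \eqref{decay} follow at once
from \eqref{fix}, \eqref{lin} and Lemma \ref{lem:est}. The integral defining
$B(u,\nabla v)(t)$ converges absolutely in $L^1$, and $\int\nabla G=0$, so the
mass is conserved.

It remains to ensure \eqref{small}. Both $R$ and $\|b_0\|_{[4]}$ tend to $0$ as
$T\to0$. This is clear if $u_0$ and $\nabla v_0$ are replaced by test functions,
and the general case follows by density and \eqref{lin}. Finally, let
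$c:=1/(16K^2)$. By \eqref{lin}, the first condition in \eqref{small} holds for
all $T\le\infty$ if $\e^{1/4}\|\nabla v_0\|_2\le c$, and the second one does if
$\kappa\|u_0\|_1\le c$.
\end{proof}

\begin{remark}
The local existence time depends on $u_0$ and not only on its norm. The same is
true in the proof of \cite[Theorem 2.1]{CEM}, despite the notation in its
statement. Indeed, for $\alpha=0$, a time depending only on the norms could be
made arbitrarily large by \eqref{scaling}. Unlike \cite{CEM}, we need no
smallness of $\nabla v_0$ for local existence, and the admissible mass does not
tend to $0$ with $\e$.
\end{remark}

\begin{remark}
The method is Kato's \cite{K}, and it was applied to \eqref{KS} in
\cite{B98,N06,FP}, among others. For $v_0=0$, the operators $B$ and $L$, and the
gain of a negative power of $\e$, appear in \cite{BGK}; see \cite{BBB} for a
better dependence on large $\e$. Our simplification lies only in the choice of
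norms. They are small for small $T$, and yet $B$ takes values directly in
$L^1\cap L^\infty$.
\end{remark}

\section{Self-similar solutions and their uniqueness ($\alpha=0$)}\label{s:ss}
A solution invariant under \eqref{scaling} has the form
$u=t^{-1}U(x/\sqrt t)$, $v=V(x/\sqrt t)$, where the profile $(U,V)$ solves
\begin{equation}\label{prof}
\Delta U+\nabla\cdot\Big(U\,\nabla\Big(\frac{|\xi|^2}4-V\Big)\Big)=0,\qquad
\Delta V+\frac\e2\,\xi\cdot\nabla V+U=0 .
\end{equation}
As in \cite{BCD,CEM}, we consider positive profiles in $(C^2_0(\R^2))^2$, that
is, of class $C^2$ and tending to $0$ at infinity. For $\e=0$, uniqueness was
proved in \cite{BKLN}. For $\e>0$, it was shown in \cite{BCD} that every mass in
$(0,8\pi)$ is attained, and that uniqueness fails above $8\pi$ when $\e$ is
large.

\begin{theorem}[Uniqueness]\label{th:un}
Let $\e>0$ and $0<M<8\pi$. There is a positive self-similar solution of mass $M$
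with profile in $(C_0^2(\R^2))^2$. It is the only one if
\begin{equation}\label{range}
M\le\max\big\{4\pi/\e,\ 16(\sqrt2-1)\pi\big\}.
\end{equation}
\end{theorem}

This contains \cite[Theorem 3.1]{CEM}. Indeed, $4\pi/\e\ge8\pi$ for
$\e\le\frac12$, while for $\e>\frac12$ formula \eqref{Mtilde} gives
$\widetilde M(\e)\le4\sqrt e\,\pi<6.6\,\pi<16(\sqrt2-1)\pi$.

We quote from \cite{NSY} that every positive solution of \eqref{prof} in
$(C^2_0(\R^2))^2$ is radial, and satisfies $U=\sigma e^{V-|\xi|^2/4}$ for some
$\sigma>0$. Following \cite{BCD}, we put $y=|\xi|^2$ and
\[
U=2n(y),\qquad \xi\cdot\nabla V=-S(y),\qquad \phi(y):=\int_0^yn,\qquad
m:=\phi(\infty)=\frac M{2\pi}.
\]
Then \eqref{prof} becomes
\begin{equation}\label{ode}
n'=-\Big(\frac14+\frac S{2y}\Big)n,\qquad S'+\frac\e4S=n,\qquad
n(0)=a>0,\quad S(0)=0 .
\end{equation}
The second equation can be solved in two ways:
\begin{equation}\label{S}
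S(y)=y\int_0^1e^{-\e y(1-\theta)/4}\,n(\theta y)\,d\theta
=\phi(y)-\frac\e4\int_0^ye^{-\e(y-z)/4}\phi(z)\,dz .
\end{equation}
Hence $0<S<\phi<m$ and $n'\le-n/4$ on $(0,\infty)$. It follows that
\begin{equation}\label{basic}
n\le a\,e^{-y/4},\qquad m-\phi\le4n,\qquad
n\text{ and }S/y\text{ are decreasing}.
\end{equation}

By the first formula in \eqref{S}, problem \eqref{ode} is the Volterra equation
$n(y)=a\exp(-\frac y4-\int_0^y\frac{S(z)}{2z}\,dz)$, which has no singularity at
$y=0$. By Picard iteration and the bound $0<n\le a$, it has a unique global
solution for each $a>0$, depending continuously on $a$. Conversely, each
solution gives a positive profile in $(C^2_0(\R^2))^2$, with
$V(\xi)=\int_{|\xi|^2}^\infty\frac{S(z)}{2z}\,dz$. This integral converges since
\[
P(y):=\phi(y)-S(y)=\frac\e4\int_0^yS\le m .
\]

The proof rests on the \emph{isoperimetric deficit}
\[
D(y):=4y\,n(y)-\phi(y)\big(m-\phi(y)\big).
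\]
It vanishes at $0$ and at $\infty$, and \eqref{ode} gives
\begin{equation}\label{D}
D'=n\,h,\qquad\text{where}\quad h(y):=4-m-y+2P(y),\qquad h'=\frac\e2S-1 .
\end{equation}

\begin{lemma}\label{lem:cross}
A solution of \eqref{ode} with $D\ge0$ is the only solution of its mass.
\end{lemma}

\begin{proof}
Let $(\tilde n,\tilde S)$ be another solution with the same mass, so that
$\tilde n(0)\ne n(0)$. Then $\chi:=\tilde\phi-\phi$ has a strict constant sign on
a maximal interval $(0,y_0)$, with $y_0\le\infty$, and
$q:=\phi(y_0)=\tilde\phi(y_0)\le m$. By \eqref{S},
\[
\tilde S-S=\chi-\Pi,\qquad\text{where}\quad
\Pi(y):=\frac\e4\int_0^ye^{-\e(y-z)/4}\chi(z)\,dz
\]
has the same strict sign as $\chi$ on $(0,y_0)$. Set
\[
\rho:=\tilde n/n,\qquad \Phi:=\rho\,\phi\,(q-\phi)-\tilde\phi\,(q-\tilde\phi).
\]
The function $\Phi$ vanishes at $0$ and at $y_0$; if $y_0=\infty$, this is
because $\rho\,(m-\phi)\le4\tilde n\to0$. But $\rho'=-\rho\,(\tilde S-S)/2y$, so
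\[
\Phi'=\rho'\phi(q-\phi)+2\tilde n\chi
=\frac\rho{2y}\Big[\big(4yn-\phi(q-\phi)\big)\,\chi+\phi(q-\phi)\,\Pi\Big].
\]
On $(0,y_0)$, the coefficient of $\chi$ in the bracket is at least $D\ge0$, and
that of $\Pi$ is positive. Thus $\Phi$ is strictly monotone there, a
contradiction.
\end{proof}

\begin{lemma}\label{lem:iso}
If $\e m\le2$ or $m\le8(\sqrt2-1)$, then $D\ge0$.
\end{lemma}

\begin{proof}
Suppose that $D$ attains a negative minimum at some $y>0$. By \eqref{D},
$h(y)=0$ and $h'(y)\ge0$. Hence $\e m>\e S(y)\ge2$, which settles the first case.

In the second case, $d:=4-m$ is positive. From $D(y)<0$ and $m-\phi\le4n$ we get
\[
y<\phi(y)<m .
\]
Since $S(z)/z$ is decreasing, so is $P(z)/z^2$. As $2P(y)=y-d$, this gives
\[
h(\theta y)\ge d-\theta y+\theta^2(y-d)=(1-\theta)\big(d-(y-d)\theta\big),
\qquad0\le\theta\le1 .
\]
Let $f(\theta):=n(\theta y)$ and $I_k:=\int_0^1\theta^k(1-\theta)f\,d\theta$.
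Integrating \eqref{D}, we obtain
\begin{equation}\label{I}
0>D(y)/y\ge d\,I_0-(y-d)\,I_1 .
\end{equation}
On the other hand, by \eqref{ode}, the monotonicity of $S(z)/z$ and $h(y)=0$,
\[
-\frac{f'}f\ge\frac{y+2S(y)}4=\frac{d+2\phi(y)}4>\frac y2 .
\]
Since $(\theta(1-\theta)^2)'=(1-\theta)(1-3\theta)$, an integration by parts
yields
\[
I_0-3I_1=-\int_0^1\theta(1-\theta)^2f'\,d\theta
\ge\frac y2\int_0^1\theta(1-\theta)^2f\,d\theta\ge\frac y4\,I_1 .
\]
The last step uses $\int_0^1\theta(1-\theta)(\frac12-\theta)f\,d\theta\ge0$,
which holds because $f$ is decreasing. Now \eqref{I} gives
$y-d>d\,(3+\frac y4)$, that is, $my>16\,d$. Therefore $m^2>16(4-m)$, which means
$m>8(\sqrt2-1)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:un}]
Since $M=2\pi m$, uniqueness under \eqref{range} follows from the two lemmas.

Existence is known from \cite{BCD}, but it takes only a few lines. By
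\eqref{basic} and dominated convergence, $m$ is a continuous function of $a$,
and $m\le4a$. Since $P\ge0$, \eqref{D} gives $D\ge\phi\,(4-m-y)$. This is the
same as $(y/\phi)'\le\frac14(1+y/\phi)$, so that
\[
1+\frac ym\le1+\frac y{\phi(y)}\le\Big(1+\frac1a\Big)e^{y/4}.
\]
Letting $a\to\infty$ and then $y\to0$, we find $\liminf_{a\to\infty}m\ge4$. So
$m$ takes every value in $(0,4)$.
\end{proof}

\begin{remark}
Looking at the first crossing of two cumulated masses is an idea of \cite{BKLN},
also used in \cite{CEM}. The rest of the argument has a geometric origin. In the
metric $U|d\xi|^2$, a centered disc has area $\mathcal A=2\pi\phi$ and squared
perimeter $\ell^2=8\pi^2yn$. So $D\ge0$ reads
$\ell^2\ge\frac12\mathcal A(M-\mathcal A)$. This is the form of the L\'evy-Gromov
inequality for curvature at least $\frac12$ (see \cite{GL}), and the curvature is
at least $\frac12$ exactly where $\e S\le2$. The function $\Phi$ is modeled on the
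level set computations behind the sphere covering inequality and its dual
\cite{GM,GHM}. None of these results is used in the proof.
\end{remark}

\begin{remark}
The proof in \cite{CEM} needs the pointwise bound $\e S<2$, which
\cite[Proposition 3.3]{CEM} asserts in particular for all $a<1$. However, for
fixed $a$ and $y>0$, \eqref{ode} and \eqref{S} give $\e S(y)\to4a\,e^{-y/4}$ as
$\e\to\infty$. So that bound fails for $\frac12<a<1$ and $\e$ large. The second
case of Lemma \ref{lem:iso} does not need it. We do not know whether uniqueness
holds for all $M<8\pi$ when $\e>\frac12$.
\end{remark}

\section{Large time asymptotics for $\alpha=0$}\label{s:0}
We say that a global integral solution has \emph{optimal decay} if
$\|u\|_{(p)}$ and $\|\nabla v\|_{[r]}$ are finite for all $p\in[1,\infty]$ and
$r\in[2,\infty]$. Such a solution conserves its mass, as in the proof of Theorem
\ref{th:ex}. We shall use the standard facts
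\begin{equation}\label{heat}
\ls{g-MG}_{(p)}=0,\qquad \ls{b_0}_{[r]}=0,\qquad p\in[1,\infty],\ r\in[2,\infty].
\end{equation}
They are immediate for test functions, and extend by density and \eqref{lin}.

\begin{theorem}[Self-similar asymptotics]\label{th:lt}
There is an absolute constant $c_1\in(0,c]$ with the following property. Let
$\e>0$ and $\alpha=0$, and let $(u,v)$ be either

{\rm(a)} the global solution of Theorem \ref{th:ex}, with
$\|\nabla v_0\|_2\le c\,\e^{-1/4}$ and $\|u_0\|_1\le c\,(1+\e)^{1/2}$, or

{\rm(b)} any global integral solution with optimal decay, $u\ge0$ and $M\le c_1$.

\noindent Then there is a self-similar solution $(u_M,v_M)$ of mass $M$ such
that, for $p\in[1,\infty]$ and $r\in[2,\infty]$,
\[
t^{1-\frac1p}\|u(t)-u_M(t)\|_p+t^{\frac12-\frac1r}\|\nabla v(t)-\nabla v_M(t)\|_r
\to0\qquad\text{as }t\to\infty .
\]
If $M>0$, its profile is positive and belongs to $(C^2_0(\R^2))^2$. In
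particular, in the range of Theorem \ref{th:un}, it is the unique solution found
there.
\end{theorem}

\begin{proof}
{\sl First step: the limit.} In both cases $\kappa|M|\le c$. So the contraction
of Section \ref{s:ex} applies with $g=MG$, $b_0=0$ and $T=\infty$. It gives a
solution $(u_M,v_M)$ of mass $M$ with optimal decay and $\|u_M\|_X\le2|M|$.
Rotations and the scaling \eqref{scaling} preserve the equation and the ball.
By uniqueness of the fixed point, the solution is radial and self-similar.

Its profile solves \eqref{prof} in the sense of distributions, with $U$ and
$\nabla V$ bounded, so it is smooth by elliptic regularity. Integrating the first
equation over discs gives $U=\sigma e^{V-|\xi|^2/4}$, where $\sigma$ has the sign
of $M$. By \eqref{Dv}, $V$ is integrable, and positive if $M>0$. Being Lipschitz,
it tends to $0$ at infinity, and then so does $U$.

{\sl Second step: the drift is eventually small.} Let
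$\beta:=\ls{\nabla v}_{[4]}=\ls{Lu}_{[4]}$. We claim that
\begin{equation}\label{beta}
K\beta+2K^2\kappa|M|<1 .
\end{equation}
In case (a), $\beta\le2K\kappa\|u_0\|_1$, so the left side is at most
$4K^2c=\frac14$.

In case (b), let $A:=\ls{u}_{(\infty)}<\infty$. Since $\|u(t)\|_1=M$, we have
$\ls{u}_{(p)}\le M^{1/p}A^{1-1/p}$. We may assume $M,A>0$, since otherwise
$\beta=0$. Applying Fatou's lemma in \eqref{L4}, and splitting the integral at
$\omega=M/A$, we get
\[
\beta\le CM^{3/4}A^{1/4}.
\]
Next, for $0<\delta\le\frac12$, restart \eqref{Du} at time $(1-\delta)t$:
\[
\|u(t)\|_\infty\le\frac M{4\pi\delta t}
+C\int_{(1-\delta)t}^t(t-s)^{-\frac34}\|u(s)\|_\infty\|\nabla v(s)\|_4\,ds .
\]
Hence $A\le M/\delta+C_0\,\delta^{1/4}\beta A$ with $C_0$ absolute. The choice
$1/\delta=2+(2C_0\beta)^4$ gives
\[
A\le4M+CM\beta^4\le4M+CM^4A .
\]
If $c_1$ is small, then $A\le8M$ and $\beta\le CM$. Decreasing $c_1$ if
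necessary, we obtain \eqref{beta}.

{\sl Third step: convergence.} The difference $z:=u-u_M$ belongs to $X$ and
satisfies
\begin{equation}\label{z}
z=(g-MG)+B(z,\nabla v)+B(u_M,b_0+Lz),\qquad \nabla v-\nabla v_M=b_0+Lz .
\end{equation}
By \eqref{heat} and Lemma \ref{lem:est},
$\ls{z}_X\le(K\beta+2K^2\kappa|M|)\ls{z}_X$. So $\ls{z}_X=0$ by \eqref{beta}.
Applying the lemma to \eqref{z} once more, we get $\ls{z}_{(p)}=0$ and
$\ls{\nabla v-\nabla v_M}_{[r]}=0$ for all $p$ and $r$.
\end{proof}

\begin{remark}
For $\e=1$ and small data, results of this type are due to \cite{N06,FP}, and the
third step is the usual stability argument for small integral solutions. Case (a)
includes masses above $8\pi$ when $\e$ is large. Case (b) puts no restriction on
the size of $\nabla v_0$ or of the decay constants.
\end{remark}

\begin{remark}\label{rk:gap}
Case (b) is \cite[Theorem 4.3]{CEM} with $c_1$ in place of $\widetilde M(\e)$.
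The proof given there applies LaSalle's principle to the free energy written in
self-similar variables. That expression contains the term $-Ms$, where $s$ is the
rescaled time. It is not a function of the rescaled state alone, and it decreases
strictly even along stationary states, so we do not see how the principle
applies. The same proof also approximates $(u,v)$ by solutions given by the small
data theorem. The lack of a Lyapunov functional in these variables is pointed out
in \cite{CM}. Local stability of the profiles for small $\e$ is proved in
\cite{CM,ACM}. We know of no complete proof for all $M<\widetilde M(\e)$.
\end{remark}

\section{Large time asymptotics for $\alpha>0$}\label{s:pos}
The convergence statement of \cite[Theorem 5.1]{CEM} also follows from Lemma
\ref{lem:est}.

\begin{theorem}\label{th:alpha}
Let $\e>0$ and $\alpha>0$. Every global integral solution with optimal decay
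satisfies
\[
t^{1-\frac1p}\|u(t)-MG(t)\|_p\to0\qquad\text{as }t\to\infty,\qquad p\in[1,\infty].
\]
\end{theorem}

\begin{proof}
Take $r=p=4$ in \eqref{L}. The exponential factor tends to $0$ for each
$\theta<1$, so $\ls{Lu}_{[4]}=0$ by dominated convergence. Then
$\ls{\nabla v}_{[4]}=0$ by \eqref{heat}, and $\ls{B(u,\nabla v)}_{(p)}=0$ by
Lemma \ref{lem:est}. We conclude with \eqref{fix} and \eqref{heat}.
\end{proof}

\end{document}
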